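\documentclass[11pt]{amsart}
\usepackage[textwidth=400pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bsix}{\underline{\mathbf{6}}}
\newcommand{\bthree}{\underline{\mathbf{3}}}
\newcommand{\blambda}{\underline{\boldsymbol{\lambda}}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
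\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the sign rule in gauge origami theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbesfeld--Kool--Lim proved that the Oh--Thomas invariants of the origami moduli spaces are sums of Nekrasov's Boltzmann weights, each taken with sign $+1$. We give a short proof of this theorem, in cohomology and in K-theory. At each torus fixed point we use a maximal isotropic subspace adapted to the six coordinate planes. The signs then follow from the smoothness of the classical ADHM moduli space and a count of ranks. Neither the sign calculation for $\mathrm{Hilb}^n(\C^4)$ nor any count of boxes or hooks in partitions is needed.
\end{abstract}

\maketitle

\section{Introduction}

The 2D ADHM quiver describes instantons on $\C^2$. Its moduli spaces of stable representations $M_{Q_2}(r,n)$ are smooth, and equivariant integrals over them are sums over tuples of integer partitions \cite{NY}. Nekrasov's 4D ADHM quiver $Q_4$ describes instantons on all six coordinate planes of $\C^4$ at once \cite{Nek1,Nek2}. He defined its partition function as an explicit sum, again over tuples of partitions. Arbesfeld--Kool--Lim \cite{AKL} showed that this sum is an invariant of the usually singular \emph{origami moduli spaces} $M_{Q_4}(\vec r,n)$, obtained from the virtual classes of Oh--Thomas \cite{OT}. The substance of their theorem is a sign at each torus fixed point. In this paper we give a direct way to determine these signs.

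\subsection{The origami partition function}

Let $\bsix$ be the set of two-element subsets of $\{1,2,3,4\}$, ordered lexicographically, and let $\bthree\subset\bsix$ consist of those not containing $4$. Whenever $A\in\bsix$ is given, we write
\[
A=\{a<b\},\qquad \Abar:=\{1,2,3,4\}\setminus A=\{c<d\}.
\]
Fix non-negative integers $\vec r=(r_A)_{A\in\bsix}$ with sum $r$. Consider the torus
\[
\TT:=\{t\in(\C^*)^4 : t_1t_2t_3t_4=1\}\times(\C^*)^r,
\]
with coordinates $w_{A,\alpha}$, $1\le\alpha\le r_A$, on the second factor. The space $M_{Q_4}(\vec r,n)$ carries a $\TT$-equivariant virtual cycle and virtual structure sheaf. We recall the construction, including the orientation \eqref{eqn:ori} chosen in \cite{AKL}, in Section \ref{sec:quiver}. The partition functions are
\[
\mathsf Z_{\vec r}(q):=\frac{1}{\mathsf C_{\vec r}}\sum_{n\ge0}q^n\int_{[M_{Q_4}(\vec r,n)]^{\vir}}1,\quad
\mathsf Z^K_{\vec r}(q):=\frac{1}{\mathsf C^K_{\vec r}}\sum_{n\ge0}q^n\chi(M_{Q_4}(\vec r,n),\widehat\cO^{\vir}),
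\]
where $\mathsf C_{\vec r}$ and $\mathsf C^K_{\vec r}$ are the $n=0$ terms of the respective sums.

To state Nekrasov's formula, put
\[
t_A:=t_at_b,\quad P_k:=1-t_k,\quad P_A:=P_aP_b,\quad P_{1234}:=P_1P_2P_3P_4.
\]
Let $\blambda=(\lambda_{A,\alpha})$ be a tuple of partitions $\lambda_{A,\alpha}\subset\Z_{\ge0}^2$, of total size $|\blambda|$. Writing $(-)^*$ for the dual of a virtual character, define
\begin{align*}
N_A&:=\sum_\alpha w_{A,\alpha},\qquad K_A:=\sum_\alpha\sum_{(i,j)\in\lambda_{A,\alpha}}t_a^it_b^jw_{A,\alpha},\\
T_A&:=N_AK_A^*+t_AN_A^*K_A-P_AK_AK_A^*,
\end{align*}
and
\begin{equation}\label{eqn:v}
\sfv_{\blambda}:=\sum_AP_cT_A+\sfv'_{\blambda},\qquad
\sfv'_{\blambda}:=\sum_{A\ne B}P_{\Abar}N_AK_B^*-P_{1234}\sum_{A<B}K_AK_B^*.
\end{equation}
Here and below, $\sum_{A\ne B}$ runs over ordered pairs. For a nontrivial weight $x$ of $\TT$, set $e(x):=c_1^{\TT}(x)$ and $[x]:=x^{\frac12}-x^{-\frac12}$. Both operations extend multiplicatively to virtual characters $\chi$ without $\TT$-fixed term, and
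\begin{equation}\label{eqn:dual}
e(\chi^*)=(-1)^{\rk\chi}e(\chi),\qquad[\chi^*]=(-1)^{\rk\chi}[\chi].
\end{equation}

\begin{theorem}[{\cite[Thm.~1.1]{AKL}}]\label{thm:main}
For every $\vec r$, and with the orientation \eqref{eqn:ori}, we have
\[
\mathsf Z_{\vec r}(q)=\sum_{\blambda}q^{|\blambda|}e(-\sfv_{\blambda}),\qquad
\mathsf Z^K_{\vec r}(q)=\sum_{\blambda}q^{|\blambda|}[-\sfv_{\blambda}].
\]
\end{theorem}

\subsection{Method and earlier work}

The origami moduli space is the zero locus of an isotropic section $s$ of a quadratic bundle $E$, oriented by means of a maximal isotropic subbundle $\Lambda$. The proof in \cite{AKL} also uses $\Lambda$ to evaluate the localization formula, and this produces two signs which depend on the shapes of the partitions. The first is the parity of a cokernel, which is obtained from the calculation of Kool--Rennemo for solid partitions \cite[Sect.~4]{KR}. The second comes from counting the fixed weights in a comparison with $\sfv_{\blambda}$. Both involve hook lengths, which cancel in the product.

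We instead choose a maximal isotropic subspace $L$ at each fixed point, by the following rule: \emph{on the part of the representation belonging to the plane $A$, keep the equations that do not involve the matrix $B_d$}. The derivative of $s$ identifies the fixed part of the ambient tangent space with the fixed part of $L$, so there is no cokernel. The comparison with $\sfv_{\blambda}$ involves only nontrivial weights, so there are no fixed weights to count. What remains depends only on the dimensions of the vector spaces involved. Besides the definitions, we use only the general theory of \cite{OT} and the fact that $M_{Q_2}(r,n)$ is cut out transversally and has finitely many fixed points.

The choice of $L$ is a quiver version of a familiar idea: on a local Calabi--Yau 4-fold, the obstruction space of the underlying 3-fold is maximal isotropic \cite{CL}, \cite[Sect.~8]{OT}. The equations we keep are those of a 3D ADHM quiver as in \cite{RSYZ}. Square roots attached to different coordinate axes were compared by Monavari \cite{Mon}. For coordinate hyperplanes in place of planes, Fasola--Monavari \cite{FM} obtained trivial signs by combining \cite{KR} with a combinatorial analysis.

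\section{Quiver description}\label{sec:quiver}

For a representation $U$ of $\TT$, we denote its fixed and moving parts by $U^f$ and $U^m$, and we use the same symbol for $U$ and its character.

\subsection{Moduli of quiver representations}

In this section, we recall the definitions of \cite{AKL}. Let $V:=\C^n$, and let $W_A$ be the representation of $\TT$ with a basis $(u_{A,\alpha})$ of weights $w_{A,\alpha}$. The group $\GL(V)\times\TT$ acts on
\[
\cR:=\bigoplus_{k=1}^4t_k^{-1}\End V\oplus\bigoplus_A\Big(\Hom(W_A,V)\oplus t_A^{-1}\Hom(V,W_A)\Big).
\]
A point $(B_k,I_A,J_A)\in\cR$ is stable if the images of the $I_A$ generate $V$ under $B_1,\dots,B_4$. The stable locus is a principal $\GL(V)$-bundle over a smooth quasi-projective variety $\cA$ \cite{Kin}. The 4D ADHM equations are the following, for $A\in\bsix$ and $k\in\Abar$:
\begin{align*}
\mu_A&:=[B_a,B_b]+I_AJ_A&&\in\ t_A^{-1}\End V,\\
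\nu_A&:=J_{\Abar}I_A&&\in\ t_{\Abar}^{-1}\Hom(W_A,W_{\Abar}),\\
\mu_{A,k}&:=B_kI_A&&\in\ t_k^{-1}\Hom(W_A,V),\\
\nu_{A,k}&:=J_AB_k&&\in\ t_k^{-1}t_A^{-1}\Hom(V,W_A).
\end{align*}
The direct sum of the spaces on the right descends to a $\TT$-equivariant bundle $E$ on $\cA$, whose summands we label by the corresponding equations. The equations form an invariant section $s$ of $E$, and $\cM:=M_{Q_4}(\vec r,n)$ is its zero scheme.

Let $\sigma_A$ be the sign of the permutation $(a,b,c,d)$. Denoting the components of a vector in the $\mu$-summands by $X$ and those in the $\nu$-summands by $Y$, the quadratic form on $E$ is
\[
\sfq:=\sum_{A\in\bthree}\sigma_A\big(\tr X_AX_{\Abar}-\tr Y_AY_{\Abar}\big)+\sum_{A\in\bsix}\sigma_A\tr\big(X_{A,c}Y_{A,d}-X_{A,d}Y_{A,c}\big).
\]
It is non-degenerate and $\TT$-invariant, and $\sfq(s)=0$.\footnote{Each term $\tr(I_AJ_A[B_c,B_d])$ or $\tr(I_AJ_AI_{\Abar}J_{\Abar})$ occurs twice in $\sfq(s)$, with opposite signs. The rest is a multiple of the antisymmetrization of $\tr(B_1B_2B_3B_4)$, which is zero because a 4-cycle is odd.} The summands
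\begin{equation}\label{eqn:Lambda}
\mu_A,\ \nu_A\quad(A\in\bthree),\qquad\qquad\nu_{A,k}\quad(A\in\bsix,\ k\in\Abar)
\end{equation}
span a maximal isotropic subbundle $\Lambda\subset E$. Let $o_\Lambda$ be the orientation for which $\Lambda$ is positive (see Section \ref{sec:virtual}). The classes $[\cM]^{\vir}$ and $\widehat\cO^{\vir}$ are the Oh--Thomas classes of $(\cA,E,\sfq,s)$ for the orientation
\begin{equation}\label{eqn:ori}
o:=(-1)^{(r-1)n}o_\Lambda.
\end{equation}

\subsection{Torus fixed points}

Let $P=(B_k,I_A,J_A)$ represent a $\TT$-fixed point of $\cM$. Since $\GL(V)$ acts freely, there is a unique $\TT$-action on $V$ for which the vector $P\in\cR$ is invariant. Thus $B_k$, $I_A$, $J_A$ multiply weights by $t_k$, $1$, $t_A$ respectively. This action on $V$ induces the $\TT$-actions on $E|_P$ and on the tangent space
\[
\Theta:=T_{\cA}|_P=\cR/\End V.
\]
The following description is known \cite{Nek2,AKL}; we include a proof.

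\begin{lemma}\label{lem:fixed}
The $\TT$-fixed points of $\cM$ correspond bijectively to the tuples $\blambda$ of size $n$. At the point $\blambda$, all $J_A$ vanish and $V=\bigoplus_AV_A$, where $V_A$ has character $K_A$, contains $I_A(W_A)$, is preserved by $B_a,B_b$, and is killed by $B_c,B_d$.
\end{lemma}

\begin{proof}
Let $V_{A,\alpha}$ be the subspace generated by $I_Au_{A,\alpha}$ under $B_1,\dots,B_4$. The factor $(\C^*)^r$ acts on it with weight $w_{A,\alpha}$, so stability gives $V=\bigoplus V_{A,\alpha}$, and $J_{A'}$ kills $V_{A,\alpha}$ for $A'\ne A$. The five equations $\mu_{A'}=0$ with $A'\neq A$ therefore say that $B_c$ and $B_d$ commute with every $B_k$ on $V_{A,\alpha}$. Since $B_cI_A=B_dI_A=0$, they vanish on $V_{A,\alpha}$.

It follows that the weights of $V_{A,\alpha}$ have the form $t_a^it_b^jw_{A,\alpha}$ with $i,j\ge0$. As $t_a,t_b$ are independent characters of $\TT$, multiplying such a weight by $t_A$ never gives a weight of $W_A$. Hence $J_A=0$ and $[B_a,B_b]=0$. The vectors $B_a^iB_b^jI_Au_{A,\alpha}$ now span $V_{A,\alpha}$ and have distinct weights. The nonzero ones thus form a basis, indexed by a partition $\lambda_{A,\alpha}$. Put $V_A:=\bigoplus_\alpha V_{A,\alpha}$. Conversely, each $\blambda$ defines a fixed point by these formulae, and $\blambda$ is determined by the character of $V$.
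\end{proof}

Let $n_A:=\dim V_A$. By the lemma, $P$ lies in the subspace $\bigoplus_AR_A\subset\cR$, where
\[
R_A:=t_a^{-1}\End V_A\oplus t_b^{-1}\End V_A\oplus\Hom(W_A,V_A)\oplus t_A^{-1}\Hom(V_A,W_A).
\]
Its component in $R_A$ is a stable solution of the 2D ADHM equation $\mu_A=0$, with deformation complex
\begin{equation}\label{eqn:ADHM}
\End V_A\longrightarrow R_A\xrightarrow{\ d\mu_A\ }t_A^{-1}\End V_A.
\end{equation}
We use two classical facts \cite[Sect.~2, in particular Prop.~2.9]{NY}. The first map in \eqref{eqn:ADHM} is injective and the second is surjective, so $M_{Q_2}(r_A,n_A)$ is smooth and the middle cohomology is its tangent space. Moreover, the torus with coordinates $t_a,t_b,(w_{A,\alpha})_\alpha$ has finitely many fixed points on $M_{Q_2}(r_A,n_A)$. As $\TT$ surjects onto this torus, the middle cohomology has no $\TT$-fixed part. Its character is
\begin{equation}\label{eqn:TA}
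R_A-(1+t_A^{-1})K_AK_A^*=T_A^*.
\end{equation}
Therefore $T_A$ has no fixed term, and
\begin{equation}\label{eqn:iso}
d\mu_A\colon(R_A/\End V_A)^f\xrightarrow{\ \sim\ }(t_A^{-1}\End V_A)^f.
\end{equation}

We will also use that the following weights of $\TT$ are nontrivial:
\begin{enumerate}
\item[(W1)] $w_{A,\alpha}/w_{B,\beta}$ times a Laurent monomial in $t_1,\dots,t_4$, for $A\ne B$;
\item[(W2)] $t_c^{\pm1}$ or $t_d^{\pm1}$ times a Laurent monomial in $t_a$, $t_b$ and the $w_{A,\alpha}$.
\end{enumerate}
For (W2), restrict to the subgroup on which $t_d=t_c^{-1}$ and all other coordinates are $1$. In particular, $P_cT_A$ and $\sfv'_{\blambda}$ have no fixed terms.

\subsection{Virtual structures}\label{sec:virtual}

In this section, we state what we need from \cite{OT}. Let $(F,o)$ be an oriented quadratic space of dimension $2p$, and let $L\subset F$ be maximal isotropic. Choose a basis $x_1,\dots,x_p$ of $L$ and the dual basis $y_1,\dots,y_p$ of an isotropic complement. The sign $\varepsilon(L)=\pm1$ is defined by \cite[Def.~2.2]{OT}
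\[
o=\varepsilon(L)\,(-\sqrt{-1})^p\,x_1\wedge y_1\wedge\dots\wedge x_p\wedge y_p,
\]
and $L$ is positive if $\varepsilon(L)=1$. Evidently $\varepsilon$ is multiplicative in orthogonal direct sums, and it changes sign each time an $x_i$ is exchanged with $y_i$.

If $\TT$ acts on $(F,o)$ and preserves $L$, then the square root Euler classes in cohomology and K-theory are
\begin{equation}\label{eqn:sqrte}
\sqrt e\,(F)=\varepsilon(L)\,e(L),\qquad\sqrt{\mathfrak e}\,(F)=\varepsilon(L)\,[L].
\end{equation}
If the action is trivial, then the square root Gysin maps applied to the isotropic cone $L$ give
\begin{equation}\label{eqn:gysin}
\sqrt{0_F^!}\,(L)=\varepsilon(L),\qquad\sqrt{0_F^*}\,(\cO_L)=\varepsilon(L).
\end{equation}
For both, see \cite[Sects.~1, 3, 5]{OT}.

Suppose $\cM^{\TT}$ consists of reduced points. At such a point $P$, let $C\subset E|_P^f$ be the normal cone of $P$ in $\cA^{\TT}$, that is, $C=d_Ps(\Theta^f)$. By the virtual localization formula \cite[Sect.~7]{OT} (see \cite[Sect.~2.4]{KR} for the setting of zero loci), the contributions of $P$ to $\int_{[\cM]^{\vir}}1$ and $\chi(\cM,\widehat\cO^{\vir})$ are
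\begin{equation}\label{eqn:loc}
\sqrt{0^!_{E|_P^f}}\,(C)\cdot\frac{\sqrt e\,(E|_P^m)}{e(\Theta^m)},\qquad
\sqrt{0^*_{E|_P^f}}\,(\cO_C)\cdot\frac{\sqrt{\mathfrak e}\,(E|_P^m)}{[\Theta^m]},
\end{equation}
where $E|_P^f$ and $E|_P^m$ carry orientations whose product is $o$. Only the fibre $E|_P$ appears here. We may therefore evaluate \eqref{eqn:loc} using an isotropic subspace which need not extend to a subbundle.

\begin{lemma}\label{lem:loc}
Suppose that for each $P\in\cM^{\TT}$ we are given a $\TT$-invariant maximal isotropic subspace $L\subset E|_P$ such that $d_Ps$ maps $\Theta^f$ isomorphically onto $L^f$. Then $\cM^{\TT}$ is reduced, and the contributions of $P$ are
\[
\varepsilon(L)\,e(L-\Theta),\qquad\varepsilon(L)\,[L-\Theta].
\]
\end{lemma}

\begin{proof}
The tangent space of $\cM^{\TT}$ at $P$ is the kernel of $d_Ps$ on $\Theta^f$, which is zero. In \eqref{eqn:loc} we have $C=L^f$. Apply \eqref{eqn:gysin} to $L^f$ and \eqref{eqn:sqrte} to $L^m$, and use $\varepsilon(L^f)\varepsilon(L^m)=\varepsilon(L)$ and $L^m-\Theta^m=L-\Theta$.
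\end{proof}

This agrees with the general sign formula of \cite[Sect.~2.4]{KR} in the case where the cokernel appearing there is zero.

\subsection{Proof of Theorem \ref{thm:main}}

Fix a point $P\in\cM^{\TT}$ corresponding to $\blambda$. The decomposition $V=\bigoplus_AV_A$ splits $\cR$, $\End V$ and $E|_P$ into blocks, where an $(A,B)$-block consists of maps from $V_A$ or $W_A$ to $V_B$ or $W_B$. Blocks with $A\ne B$ are called off-diagonal; by (W1) they have no fixed part. The trace pairs $(A,B)$-blocks with $(B,A)$-blocks, so we have orthogonal decompositions
\[
E|_P=\bigoplus_AE_A\oplus E',\qquad\Lambda|_P=\bigoplus_A\Lambda_A\oplus\Lambda'
\]
into $(A,A)$-blocks and off-diagonal blocks. The space $E_A$ has ten summands. We list them so that $\sfq$ pairs the two entries of each column:
\begin{equation}\label{eqn:table}
\begin{array}{c|ccccc}
\text{without }B_d&\mu_{\{a,b\}}&\mu_{\{a,c\}}&\mu_{\{b,c\}}&\mu_{A,c}&\nu_{A,c}\\[2pt]\hline
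\text{with }B_d&\mu_{\{c,d\}}&\mu_{\{b,d\}}&\mu_{\{a,d\}}&\nu_{A,d}&\mu_{A,d}
\end{array}
\end{equation}
Let $L_A\subset E_A$ be the sum of the top row, and define the $\TT$-invariant maximal isotropic subspace
\[
L:=\bigoplus_AL_A\oplus\Lambda'\subset E|_P.
\]
The last four entries of the top row are the four summands of $R_A$ twisted by $t_c^{-1}$, so
\begin{equation}\label{eqn:LA}
L_A\cong t_A^{-1}\End V_A\oplus t_c^{-1}R_A.
\end{equation}

\begin{proposition}\label{prop:L}
The derivative $d_Ps$ maps $\Theta^f$ isomorphically onto $L^f$, and
\[
\varepsilon(L)=(-1)^{(r-1)n+\sum_Ar_An_A}.
\]
\end{proposition}

\begin{proof}
The $(A,A)$-blocks of $\cR$ add up to $R_A\oplus t_c^{-1}\End V_A\oplus t_d^{-1}\End V_A$. Hence (W1), (W2) and \eqref{eqn:LA} give
\[
\Theta^f=\bigoplus_A(R_A/\End V_A)^f,\qquad L^f=\bigoplus_A(t_A^{-1}\End V_A)^f.
\]
On the linear subspace $\bigoplus_AR_A\subset\cR$, which contains $P$, all maps are block diagonal and $B_c,B_d$ vanish on $V_A$. So every block of every equation vanishes identically there, except for the $(A,A)$-block of each $\mu_A$, which is the 2D ADHM equation on $R_A$. The restriction of $d_Ps$ to $\Theta^f$ is therefore the direct sum of the isomorphisms \eqref{eqn:iso}.

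Like $L_A$, the space $\Lambda_A$ consists of one entry from each column of \eqref{eqn:table}. By \eqref{eqn:Lambda}, the entries of the top row outside $\Lambda_A$ are $\mu_{A,c}$, of dimension $r_An_A$, and those of the first three whose index contains $4$. The latter have dimension $n_A^2$ each, and there are zero or two of them, since a vertex of the triangle $\{a,b,c\}$ lies on two edges. Thus $\varepsilon(L)=(-1)^{\sum_Ar_An_A}\varepsilon(\Lambda|_P)$, and $\varepsilon(\Lambda|_P)=(-1)^{(r-1)n}$ by \eqref{eqn:ori}.
\end{proof}

It remains to compare $\Theta-L$ with \eqref{eqn:v}. Put
\[
\sfc:=\sum_{A\in\bthree}t_{\Abar}^{-1}N_A^*N_{\Abar},\qquad h:=1-\sum_{k=1}^4t_k^{-1}+\sum_{A\in\bthree}t_A^{-1}.
\]
Then $\rk h=0$, and the relation $t_1t_2t_3t_4=1$ gives $h+h^*=P_{1234}$.

\begin{proposition}\label{prop:char}
We have
\[
\Theta-L=\sum_A(P_cT_A)^*+\sfv'_{\blambda}-\sfc+G-G^*,
\]
where
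\[
G:=\sum_At_d^{-1}K_AK_A^*+\sum_{A\ne B}N_A^*K_B+h^*\sum_{A<B}K_AK_B^*.
\]
\end{proposition}

\begin{proof}
We compute $\cR-\End V-L$ block by block. By \eqref{eqn:LA}, the $(A,A)$-blocks contribute
\[
(1-t_c^{-1})R_A+(t_c^{-1}+t_d^{-1}-1-t_A^{-1})K_AK_A^*.
\]
Substituting $R_A=T_A^*+(1+t_A^{-1})K_AK_A^*$ from \eqref{eqn:TA} and using $t_c^{-1}t_A^{-1}=t_d$, this becomes
\[
(P_cT_A)^*+(t_d^{-1}-t_d)K_AK_A^*.
\]

On the off-diagonal blocks, $L$ agrees with $\Lambda$. The summands $\nu_A$ contribute $-\sfc$. For $A\ne B$, the coefficient of $N_A^*K_B$ is $1$, that of $K_AK_B^*$ is $-h$, and that of $N_AK_B^*$ is $t_A^{-1}(1-t_c^{-1}-t_d^{-1})=P_{\Abar}-1$. So the off-diagonal blocks contribute
\[
-\sfc+\sum_{A\ne B}P_{\Abar}N_AK_B^*+\sum_{A\ne B}(N_A^*K_B-N_AK_B^*)-h\sum_{A<B}(K_AK_B^*+K_A^*K_B).
\]
Finally, $h+h^*=P_{1234}$ gives
\[
-h(K_AK_B^*+K_A^*K_B)=-P_{1234}K_AK_B^*+h^*K_AK_B^*-(h^*K_AK_B^*)^*.\qedhere
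\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (W1) and (W2), the characters $\sfc$ and $G$ have no fixed terms. Each $P_cT_A$ has rank zero and no fixed term. Proposition \ref{prop:char} and \eqref{eqn:dual} therefore yield
\[
[L-\Theta]=(-1)^{\rk G}\,[\sfc]\,[-\sfv_{\blambda}],\qquad\rk G=\sum_An_A^2+\sum_{A\ne B}r_An_B.
\]
By Lemma \ref{lem:loc} and Proposition \ref{prop:L}, the contribution of $P$ to $\chi(\cM,\widehat\cO^{\vir})$ is $[\sfc][-\sfv_{\blambda}]$ times $-1$ raised to the power
\[
(r-1)n+\sum_{A,B}r_An_B+\sum_An_A^2\ \equiv\ (r-1)n+rn+n\ \equiv\ 0\pmod 2.
\]
Summing over the fixed points of Lemma \ref{lem:fixed}, we obtain
\[
\chi(M_{Q_4}(\vec r,n),\widehat\cO^{\vir})=[\sfc]\sum_{|\blambda|=n}[-\sfv_{\blambda}].
\]
The case $n=0$ shows that $\mathsf C^K_{\vec r}=[\sfc]\ne0$, which proves the K-theoretic formula. Replacing $[-]$ by $e(-)$ in this argument proves the cohomological one.
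\end{proof}

\begin{remark}
The subspace $L$ also explains the hook lengths in \cite{AKL}. The dimension of $L_A^f=(t_A^{-1}\End V_A)^f$ is the number of boxes $(i,j)$ with $i,j\ge1$ in the partitions $\lambda_{A,\alpha}$, that is, the number of boxes outside the hooks at the origin. By (W2), only the first column of \eqref{eqn:table} can have a fixed part. So $\Lambda_A^f$ equals $L_A^f$ when $4\notin A$, and is an isotropic complement of $L_A^f$ in $E_A^f$ when $4\in A$. In the second case, passing from $L$ to $\Lambda$ introduces the sign $(-1)^{\dim L_A^f}$ in both factors of \eqref{eqn:loc}. These are the two occurrences that cancel.
\end{remark}

\end{document}
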